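\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Noise}{\mathcal E}
\newcommand{\la}{\lessapprox}
\newcommand{\tL}{\widetilde L}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}

\title[Latent Mat\'ern fields on a fixed domain]{Consistency and optimal convergence rates for the covariance of a Mat\'ern field observed through counts and point patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Likelihood inference is studied for a Gaussian field $U$ with covariance operator $e^a(\kappa^2-\Delta)^{-s}$ that is observed on a fixed cube of dimension $d\le3$ through binary responses, counts, or a log-Gaussian Cox process. All three parameters are unknown, and the smoothness $\nu=s-d/2$ may be any positive number. We determine the asymptotic form of the exact marginal likelihood as the amount $n$ of data grows. The maximum likelihood estimate of $(a,s)$ is consistent, asymptotically mixed normal and efficient. The smoothness is recovered at the rate $n^{-d/(4\nu+2d)}$, and the limiting information is an explicit functional of the latent field. Wilks and Bernstein--von Mises theorems follow. The proof treats the posterior covariance as a resolvent with a large parameter, in a situation where the measurement operator is random and does not commute with the prior covariance.
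\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many spatial quantities can only be measured by counting. Think of a survey in which a few people are tested for a disease in each of many villages, or of a detector that records the positions of single photons. The quantity of interest is a continuous function $U$, the log-odds or the log-intensity. It is usually modelled as a Gaussian field with Mat\'ern covariance. This gives the spatial generalised linear mixed model \cite{DTM} and the log-Gaussian Cox process \cite{MSW}.

The covariance depends on an unknown parameter $\theta$, which is estimated from the marginal likelihood
\begin{equation}\label{L}
L(\theta)=\int e^{\ell(u)}\,d\Pi_\theta(u).
\end{equation}
Here $\ell(u)$ is the log-likelihood of the data given $U=u$, and $\Pi_\theta$ is the law of $U$. When the region is fixed, more data means denser observation of one realisation of $U$. This is called fixed-domain or infill asymptotics \cite{Stein}. We ask whether the maximiser of \eqref{L} converges in this regime, how fast, and with what limit law.

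For Gaussian data these questions have a long history. Zhang \cite{Zhang} showed that the variance and the range cannot both be estimated consistently when $d\le3$, while a combination of them, the microergodic parameter, can. Its asymptotic normality for exact observations is studied in \cite{DZM,KS}. Additive Gaussian noise is treated in \cite{CSY,GJ} for one-dimensional Markov processes, and in \cite{LSZ,TZB} for Mat\'ern fields of known smoothness. Estimates of the smoothness are analysed in \cite{KKM,LSW}. For recent work on likelihood asymptotics for Gaussian fields see \cite{QBL,SW}. On the line, wavelet methods estimate the Hurst index of a hidden fractional Brownian motion at the optimal rate in certain non-Gaussian models \cite{CHLRS,GH}.

The identifiability results of \cite{Zhang} were formulated for generalised linear mixed models too. To our knowledge, however, even the consistency of the maximiser of \eqref{L} has remained open for binary data, counts and point patterns on a fixed domain. The integral has no closed form, and the local noise level depends on the unknown field. Asymptotic equivalence with a Gaussian model, as in \cite{GN}, needs smoothness that a rough field does not have.

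In this paper we settle the problem for every $\nu>0$. The scale, smoothness and range are estimated jointly, the sites may be irregular, and the results concern the global maximiser of the exact likelihood.

The starting point is an idea of Kekkonen, Lassas and Siltanen \cite{KLS}. For a linear measurement $AU+\delta\Noise$ they regard the posterior covariance $\delta^2(A^*A+\delta^2C_U^{-1})^{-1}$ as a resolvent with large parameter $\delta^{-2}$, and estimate it through its symbol. No common eigenbasis of $A^*A$ and $C_U$ is then needed. They also remove the divergent squared norm of the noisy data from the likelihood. In our problem $\delta^{-2}=n$, and $\delta^{-2}A^*A$ corresponds to the Hessian of $-\ell$ at $U$. It is rough and random, so we prove the necessary symbol estimates directly. We then show that the non-Gaussian part of $\ell$ has a negligible effect on the \emph{second derivatives} of $\log L$. By an argument going back to Sweeting \cite{Sweeting}, this determines the limit law.

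Section \ref{sec:results} contains the model and the main theorems. Section \ref{sec:field} collects properties of the latent field, and Section \ref{sec:proof} proves the theorems. Confidence regions and posterior distributions are the subject of Section \ref{sec:conf}. The appendices give examples of designs and evaluate the information matrix.

\subsection*{Notations}
\begin{itemize}
\item[] $D=[0,1]^d$, and $\|\cdot\|_\infty$ is the supremum norm on $D$.
\item[] $\iint\varphi=(2\pi)^{-d}\int_D\int_{\R^d}\varphi(x,\omega)\,d\omega\,dx$.
\item[] $\|\cdot\|$ and $\|\cdot\|_{HS}$ are the operator and Hilbert--Schmidt norms.
\item[] $c,C$ are positive constants, independent of $n$, that may change between lines.
\item[] $x\la y$ means $x\le n^{o(1)}y$, with a deterministic $o(1)$ that is uniform in all other variables.
\item[] $\mathcal N$ is a standard normal vector in $\R^2$, independent of $U$.
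\end{itemize}

\section{Convergence results}\label{sec:results}

Let $\theta=(a,s,\kappa)$ belong to
\[
\Theta=[a_-,a_+]\times[s_-,s_+]\times[\kappa_-,\kappa_+],\qquad s_->d/2,\quad\kappa_->0.
\]
The Mat\'ern field is the centred stationary Gaussian field on $\R^d$ with covariance operator $C_\theta=e^a(\kappa^2-\Delta)^{-s}$. Its covariance function is
\[
k_\theta(x)=(2\pi)^{-d}\int e^{i\omega\cdot x}f_\theta(\omega)\,d\omega,\qquad f_\theta(\omega)=e^a(\kappa^2+|\omega|^2)^{-s},
\]
and $\Pi_\theta$ denotes its law on $C(D)$. The smoothness is $\nu=s-d/2$. The usual microergodic parameter is $k_\theta(0)\kappa^{2\nu}=e^a\Gamma(\nu)/((4\pi)^{d/2}\Gamma(s))$.

We consider two measurement models.

\emph{Site model.} There are deterministic sites $x_j\in D$ and exposures $t_j>0$, $1\le j\le m$, which may depend on $n$, with $m\le n^C$. Given $U$, the responses $Y_j$ are independent, and $Y_j$ has density $\exp\{yU(x_j)-t_jb(U(x_j))\}$ with respect to a measure whose Laplace transform is $e^{t_jb}$. We put $Y=\sum Y_j\delta_{x_j}$ and $\Lambda=\sum t_j\delta_{x_j}$.

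\emph{Cox model.} Given $U$, we observe a Poisson process $Y$ on $D$ with intensity $n\rho(x)e^{U(x)}$, where $\rho$ is known. We put $\Lambda=n\rho\,dx$ and $b(u)=e^u$.

In both models
\[
\ell(u)=\int u\,dY-\int b(u)\,d\Lambda,
\]
and $e^{\ell(u)}$ is a probability density of the data with respect to a measure that does not depend on $u$. The function $L$ in \eqref{L} is the marginal density.

\begin{assumption}\label{A1}
The function $b$ is finite on $\R$, and $1/b''(u)+\sum_{k=1}^4|b^{(k)}(u)|\le Ce^{C|u|}$.
\end{assumption}

This covers binary and binomial data with $b(u)=\log(1+e^u)$, Poisson counts with $b(u)=e^u$, and Gaussian noise of known variance.

\begin{assumption}\label{A2}
There are a H\"older continuous $\rho>0$ on $D$, a number $\beta\in(1/(2s_-),1/d)$, and partitions of $D$ into congruent cubes $Q$ with side of order $n^{-\beta}$, such that uniformly in $Q$
\[
\Lambda(Q)=(1+O(n^{-c}))\,n\int_Q\rho\,dx.
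\]
\end{assumption}

We call these cubes the design cubes. In the Cox model the assumption only asks that $\rho$ be positive and H\"older continuous. It also holds for lattices, stratified samples and almost every i.i.d.\ sample from $\rho$; see Appendix \ref{ap:design}.

\subsection{Main result}
Let $\theta_0=(a_0,s_0,\kappa_0)\in\Theta$ be the true parameter. The resolution of the data and the number of resolved frequencies are
\[
h=n^{-1/(2s_0)},\qquad N=h^{-d}=n^{d/(2s_0)}.
\]
As for fractional Gaussian noise \cite{BF}, the correct normalisation is not diagonal. Define
\[
z=z(\theta)=\sqrt N\Big(a-a_0-\frac{\log n}{s_0}(s-s_0),\ s-s_0\Big)^T.
\]
We also write $L(z,\kappa)$ for $L(\theta)$. The information matrix is
\begin{equation}\label{J}
J=J(U)=\frac12\iint\Big(\frac{q_0}{1+q_0}\Big)^2
\begin{pmatrix}1&-\log|\omega|^2\\-\log|\omega|^2&(\log|\omega|^2)^2\end{pmatrix},
\end{equation}
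where $q_0(x,\omega)=e^{a_0}\rho(x)b''(U(x))|\omega|^{-2s_0}$. It is positive definite and depends continuously on $U$ in the supremum norm. Finally, let
\[
Z_\kappa=d\Pi_{(a_0,s_0,\kappa)}/d\Pi_{\theta_0}.
\]
By Lemma \ref{lem:range} this density has a version that is positive and continuous in $\kappa$.

\begin{theorem}\label{thm:main}
Consider either model under Assumptions \ref{A1} and \ref{A2}. Let $a_0\in(a_-,a_+)$ and $s_0\in(s_-,s_+)$, and suppose that $d\le3$ or $\kappa_-=\kappa_+$. There are statistics $W_n$ such that under $\theta_0$, uniformly in $\theta\in\Theta$,
\begin{equation}\label{expansion}
\Big|\frac{L(\theta)}{L(\theta_0)}-Z_\kappa(U)\,e^{z^TW_n-z^TJz/2}\Big|\le o_P(1)\Big(e^{-z^TJz/4}+\frac1n\Big),
\end{equation}
and $(W_n,U)$ converges in law to $(J(U)^{1/2}\mathcal N,U)$.
\end{theorem}

In particular the model is locally asymptotically mixed normal in $(a,s)$. The range enters only through a factor that does not depend on $n$.

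\begin{theorem}\label{thm:mle}
Under the assumptions of Theorem \ref{thm:main}, let $\hat\theta$ maximise $L$ over $\Theta$ and put $\hat z=z(\hat\theta)$.
\begin{itemize}
\item[(i)] We have $\hat z=J^{-1}W_n+o_P(1)$, and $(\hat z,U)$ converges in law to $(J^{-1/2}\mathcal N,U)$.
\item[(ii)] Let $\varpi:[0,\infty)\to[0,\infty)$ be bounded, continuous and non-decreasing. Every sequence of estimates $\tilde\theta$ satisfies
\[
\lim_{R\to\infty}\liminf_{n\to\infty}\sup_{|z(\theta)|\le R,\ \kappa=\kappa_0}\E_\theta\,\varpi(|z(\tilde\theta)-z(\theta)|)\ge\E\,\varpi(|J^{-1/2}\mathcal N|),
\]
and equality holds for $\hat\theta$.
\end{itemize}
\end{theorem}

Thus $\hat\nu-\nu_0$ has exact order $n^{-d/(4\nu_0+2d)}$, and $\hat a-a_0$ is larger by a factor $\log n$. Knowing the range would not improve the limit. If $s_0$ is known, we restrict \eqref{expansion} to $z_2=0$. The same proof then shows that $\sqrt N(\hat a-a_0)$ is asymptotically centred normal given $U$, with variance $1/J_{11}$.

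\begin{remark}
The convergence is joint with $U$, whose law does not depend on $n$. Hence \eqref{expansion} and Theorem \ref{thm:mle}(i) remain true whenever the law of $U$ has a density with respect to $\Pi_{\theta_0}$: approximate the density in $L^1$ by bounded continuous functions. For instance, the field may contain an intercept or any trend in $H^{s_0}(D)$ that the likelihood ignores.
\end{remark}

\begin{example}
Take the planar Cox model with $\nu_0=1$. Then $\sqrt N=n^{1/4}$, and Appendix \ref{ap:J} gives
\[
J_{11}=\frac{e^{a_0/2}}{32}\int_D\rho(x)^{1/2}e^{U(x)/2}\,dx.
\]
The attainable precision depends on the realisation of the field. For comparison take $d=s_0=\rho=1$ and Gaussian noise of variance $\tau^2$. Then $J_{11}=e^{a_0/2}/(8\tau)$ is deterministic, and we recover the variance known from \cite{CSY,GJ}.
\end{example}

\section{The latent field}\label{sec:field}

In this section and the next, unless stated otherwise, the data are generated by a parameter $\theta^*=\theta_n^*$ such that $\kappa^*=\kappa_0$ and $z(\theta^*)=z^*$ is a fixed vector. We write $L^*=L(\theta^*)$.

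\subsection{Smoothness and a preliminary estimate}
Let $\xi$ be white noise on $\R^d$, independent of $(U,Y)$, and let $\E'$ denote expectation over $\xi$ only. Put $S_\theta=C_\theta^{1/2}$ and $u_\theta=S_\theta\xi$, so that $L(\theta)=\E'e^{\ell(u_\theta)}$. By Plancherel's formula,
\[
\E'|u_\theta(x)-u_{\theta'}(x')|^2\le C(|x-x'|+|\theta-\theta'|)^{c}.
\]
The theorems of Kolmogorov and Fernique give an $\alpha>0$ such that the $C^\alpha(\Theta\times D)$ norm $H$ of $(\theta,x)\mapsto u_\theta(x)$ satisfies $\E'e^{cH^2}<\infty$. We decrease $\alpha$ so that $\rho\in C^\alpha$. Put $H_n=(\log n)^{3/4}$. For all $C$ and $k$,
\begin{equation}\label{tail}
e^{CH_n}\la1,\qquad\E'[e^{CH};H>H_n]=O(n^{-k}).
\end{equation}

\begin{lemma}\label{lem:pilot}
There are $c_0\in(0,1/3)$ and a statistic $\hat U$ such that, with $\varepsilon=n^{-c_0}$ and for every $k$,
\[
\sup_{\theta\in\Theta}\Prob_\theta(\|\hat U-U\|_\infty>\varepsilon/4)=O(n^{-k}).
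\]
\end{lemma}

\begin{proof}
On a design cube $Q$ let $\hat U=(b')^{-1}(Y(Q)/\Lambda(Q))$, or zero if this is undefined. By \eqref{tail} we may condition on a field with $\|U\|_{C^\alpha}\le H_n$. The cumulant generating function of $Y(Q)-\int_Qb'(U)\,d\Lambda$ at $|t|\le1$ is
\[
\int_Q\big(b(U+t)-b(U)-tb'(U)\big)\,d\Lambda\la t^2\Lambda(Q).
\]
Take $t=\pm\Lambda(Q)^{-1/2}$ and note that $\Lambda(Q)$ has order $n^{1-\beta d}$. Outside probability $O(n^{-k})$, the deviation is at most $\Lambda(Q)^{2/3}$ for every $Q$. Then
\[
|Y(Q)/\Lambda(Q)-b'(U(x))|\la n^{-(1-\beta d)/3}+n^{-\alpha\beta},\qquad x\in Q.
\]
Since $1/b''\la1$ on $[-H_n-1,H_n+1]$, any $c_0<\min\{(1-\beta d)/3,\alpha\beta\}$ will do.
\end{proof}

\subsection{Localisation of the likelihood}
The next lemma is a version of the testing argument of Schwartz \cite{Schwartz} that is uniform over the priors. Let
\[
L^{\rm out}(\theta)=\E'\big[e^{\ell(u_\theta)};\ H>H_n\text{ or }\|u_\theta-U\|_\infty>\varepsilon\big].
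\]

\begin{lemma}\label{lem:loc}
We have $\sup_\Theta L^{\rm out}=o_P(n^{-2}L^*)$. There are also $\eta_n\to0$, $\eta_n\ge1/\log n$, such that $L=o_P(n^{-2}L^*)$ uniformly outside
\[
\Theta_n=\{\theta\in\Theta:|s-s_0|\le\eta_n\}.
\]
\end{lemma}

\begin{proof}
We work on the event that the total variation of $Y$ is at most $n^C$, whose probability tends to one. On it,
\[
|\ell(u_\theta)-\ell(u_{\theta'})|\le n^Ce^{CH}|\theta-\theta'|^\alpha.
\]
Hence there is a grid in $\Theta$, depending only on $n$ and $\lceil H\rceil$ and with at most $n^Ce^{CH}$ points, such that every $\theta$ has a grid point $\theta'$ with
\[
|\ell(u_\theta)-\ell(u_{\theta'})|\le1,\qquad\|u_\theta-u_{\theta'}\|_\infty\le\varepsilon/4,\qquad|\theta-\theta'|\le1/n.
\]
The data have density $L^*$, so $\E[e^{\ell(u)}/L^*]=1$ for each fixed $u$. On our event, the expectation of $\sup_\theta\E'[e^{\ell(u_\theta)};H>H_n]/L^*$ is therefore at most $n^C\E'[e^{CH};H>H_n]=O(n^{-3})$.

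For $H\le H_n$ we use one deterministic grid with at most $n^{C_1}$ points. For any sets $\mathcal B_{\theta'}$ of pairs $(u,Y)$,
\begin{equation}\label{test}
\E\sum_{\theta'}\frac{\E'[e^{\ell(u_{\theta'})};(u_{\theta'},Y)\in\mathcal B_{\theta'}]}{L^*}=\sum_{\theta'}\Prob_{\theta'}\big((U,Y)\in\mathcal B_{\theta'}\big).
\end{equation}

Fix $\eta\in(0,1)$ and put $l=\varepsilon^{1/(s_++1)}$. Take linearly independent smooth functions $\psi_1,\dots,\psi_k$, supported in $D$, with $\hat\psi_i(\omega)=O(|\omega|^{s_+})$ at zero. Let $\mathcal D(u)=(\int u(lx)\psi_i(x)\,dx)_{i\le k}$. Under $\Pi_\theta$ its covariance matrix has entries
\[
l^{2\nu}e^a(2\pi)^{-d}\int(l^2\kappa^2+|\omega|^2)^{-s}\hat\psi_i\overline{\hat\psi_j}\,d\omega,
\]
so its eigenvalues have order $l^{2\nu}$, uniformly in $\theta$. Call $u$ \emph{$s$-typical} if $l^{\nu+\eta/3}\le|\mathcal D(u)|\le l^{\nu-\eta/3}$. This fails with $\Pi_\theta$-probability $O(l^{k\eta/3})$.

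Let $\mathcal B_{\theta'}$ be the set where $\|u-\hat U\|_\infty>\varepsilon/4$ or $u$ is not $s'$-typical. For large $k$, \eqref{test} is $O(n^{-3})$. With probability tending to one, $U$ is $s^*$-typical and $\|\hat U-U\|_\infty\le\varepsilon/4$. In that case $\|u_\theta-U\|_\infty>\varepsilon$ implies $(u_{\theta'},Y)\in\mathcal B_{\theta'}$. Markov's inequality gives the first claim.

The condition $|s-s_0|>\eta$ also implies $(u_{\theta'},Y)\in\mathcal B_{\theta'}$ for large $n$. Otherwise $|\mathcal D(u_{\theta'})-\mathcal D(U)|\le Cl^{s_++1}$, which is incompatible with the two typicality conditions because $|s'-s^*|>\eta-o(1)$. This proves the second claim for fixed $\eta$, and we let $\eta=\eta_n$ decrease slowly.
\end{proof}

\subsection{The range parameter}
The equivalence of the measures below is known \cite{Zhang}. We need a form of it that is stable when $(a,s)$ moves.

\begin{lemma}\label{lem:range}
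Let $d\le3$. The density $Z_\kappa$ exists and has a version that is positive and continuous in $\kappa$. Under $\theta_0$, for each fixed $z$,
\[
\sup_\kappa|L(z,\kappa)-Z_\kappa(U)L(z,\kappa_0)|=o_P(L(\theta_0)).
\]
\end{lemma}

\begin{proof}
We use the Feldman--H\'ajek theorem \cite{Bogachev} in the following form. Suppose that $E$ is symmetric, $\|E\|_{HS}\le C$ and $C^{-1}\le I+E\le C$. The centred Gaussian law with covariance $I+E$ then has a positive density with respect to the one with covariance $I$. In an eigenbasis of $E$ its logarithm is $\frac12\sum_i(\sigma_i\xi_i^2/(1+\sigma_i)-\log(1+\sigma_i))$. Both the logarithm and the square root of the density are Lipschitz functions of $E$, from the Hilbert--Schmidt norm to $L^2$.

Write $\vartheta=(a,s)$ and $S_\vartheta=S_{(\vartheta,\kappa_0)}$. Let $P_\vartheta$ be the projection of $L^2(\R^d)$ onto the closure of $S_\vartheta C_c^\infty(\operatorname{int}D)$. Under $\Pi_{(\vartheta,\kappa)}$ the process $S_\vartheta\psi\mapsto\int U\psi$ has covariance $I+E$, where
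\[
E=P_\vartheta\,\mathfrak m(-i\nabla)P_\vartheta,\qquad\mathfrak m=f_{(\vartheta,\kappa)}/f_{(\vartheta,\kappa_0)}-1.
\]
Here $C^{-1}\le1+\mathfrak m\le C$ and $|\mathfrak m|+|\partial_\kappa\mathfrak m|\le C(1+|\omega|)^{-2}$.

Let $\chi\in C_c^\infty(\R^d)$ equal one near $D$. Then $E=P_\vartheta E'P_\vartheta$ with $E'=\mathfrak m(-i\nabla)S_\vartheta\chi S_\vartheta^{-1}$. By Peetre's inequality, the Fourier kernels of $E'$ and $\partial_\kappa E'$ are bounded by $C(1+|\omega|)^{-2}(1+|\omega-\omega'|)^{-d-1}$. This is square integrable as $d\le3$. So $E'$ is Lipschitz in $\kappa$ and continuous in $\vartheta$ in the Hilbert--Schmidt norm.

It follows that $Z_\kappa$ exists and $\E|\log Z_\kappa-\log Z_{\kappa'}|^2\le C|\kappa-\kappa'|^2$. Kolmogorov's criterion gives the required version. Passing from the field to the data does not increase the Hellinger distance, so
\[
\E\big[\big(L(z,\kappa)^{1/2}-L(z,\kappa')^{1/2}\big)^2/L(\theta_0)\big]\le C|\kappa-\kappa'|^2.
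\]
As in \cite{IH}, the processes $\kappa\mapsto L(z,\kappa)/L(\theta_0)$ are therefore tight in $C[\kappa_-,\kappa_+]$. It remains to treat one fixed $\kappa$.

We claim that $P_\vartheta\to P_{\vartheta_0}$ strongly as $\vartheta\to\vartheta_0$. On the range of $P_{\vartheta_0}$ this follows from $S_\vartheta\psi\to S_{\vartheta_0}\psi$. By dilation and mollification, the range of $P_\vartheta$ consists of all $\phi$ for which $S_\vartheta^{-1}\phi$ is supported in $D$. Hence every weak limit point of $P_\vartheta\phi$ lies in the range of $P_{\vartheta_0}$. If $P_{\vartheta_0}\phi=0$, this gives $\|P_\vartheta\phi\|_{L^2}^2=\langle P_\vartheta\phi,\phi\rangle\to0$, proving the claim. Thus $E$ is continuous at $\vartheta_0$ in the Hilbert--Schmidt norm.

Given $\tau>0$, choose linearly independent $\psi_1,\dots,\psi_k\in C_c^\infty(\operatorname{int}D)$ such that the projection $P'_\vartheta$ onto the span of the $S_\vartheta\psi_i$ satisfies $\|E-P'_\vartheta EP'_\vartheta\|_{HS}<\tau$ at $\vartheta_0$, and hence near $\vartheta_0$. The law with covariance $I+P'_\vartheta EP'_\vartheta$ has a density with respect to $\Pi_{(\vartheta,\kappa_0)}$, namely the ratio of the two normal densities of $(\int U\psi_i)_{i\le k}$. These densities are continuous in $\vartheta$ in $L^1(\R^k)$. Approximating their ratio at $\vartheta_0$, we get one bounded Lipschitz function $\varphi$ on $L^2(D)$ with
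\[
\|\Pi_{(\vartheta,\kappa)}-\varphi\,\Pi_{(\vartheta,\kappa_0)}\|_{TV}\le C\tau\qquad\text{for all $\vartheta$ near $\vartheta_0$}.
\]
Together with Lemma \ref{lem:pilot} this yields
\[
\E\frac{|L(z,\kappa)-\varphi(\hat U)L(z,\kappa_0)|}{L(\theta_0)}+\E|\varphi(\hat U)-Z_\kappa(U)|\le C\tau+o(1).
\]
Since $L(z,\kappa_0)/L(\theta_0)$ has mean one and $\tau$ is arbitrary, the lemma follows.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

We first describe the plan. The function $\ell$ is modified away from $U$ so that it is almost quadratic everywhere. The resulting log-likelihood is a Gaussian term $G$ plus a remainder $F$. Resolvent estimates give the Hessian of $G$, and a Poincar\'e inequality shows that the Hessian of $F$ is smaller. We then remove the modification and identify the limit law. Only the site model is considered until the last step of the proof of Theorem \ref{thm:main}.

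Put $w_j=t_jb''(U(x_j))$ and $p=\rho\,b''(U)$. Define
\[
Au=(\sqrt{w_j}\,u(x_j))_{j\le m},\quad\Noise_j=\frac{Y_j-t_jb'(U(x_j))}{\sqrt{w_j}},\quad g=AU,\quad y=g+\Noise.
\]
Thus $y$ is the standardised working response of \cite{BC}, formed at the true field. We work on the event that $\|U\|_{C^\alpha}\le H_n$ and $|y|\le n^C$, whose probability tends to one. With $X=A(u-U)$,
\begin{equation}\label{taylor}
\ell(u)=\ell(U)+\langle\Noise,X\rangle-\tfrac12|X|^2+\sum_jr_j(X_j),
\end{equation}
where $r_j(0)=r_j'(0)=0$ and $r_j''(t)=1-b''(U(x_j)+t/\sqrt{w_j})/b''(U(x_j))$.

Outside $|t|\le2\varepsilon\sqrt{w_j}$, replace $r_j$ by its second order Taylor polynomial at the nearer endpoint. Call the resulting sum $r(X)$ and the resulting function \eqref{taylor} $\tilde\ell(u)$. By Assumption \ref{A1},
\begin{equation}\label{small}
r\in C^2(\R^m),\qquad r(0)=0,\qquad\nabla r(0)=0,\qquad\|\nabla^2r\|\le\delta\la\varepsilon.
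\end{equation}
Let $\tL(\theta)=\E'e^{\tilde\ell(u_\theta)}$, and put
\[
T_\theta=AS_\theta,\qquad K_\theta=T_\theta T_\theta^*,\qquad B_\theta=(I+K_\theta)^{-1},\qquad V_\theta=I-B_\theta.
\]
The matrix $V_\theta=A(A^*A+C_\theta^{-1})^{-1}A^*$ is the posterior covariance of \cite{KLS}, seen through $A$. Completing the square gives
\begin{equation}\label{split}
\log\tL(\theta)=\ell(U)+G(\theta)+F(\theta),
\end{equation}
where
\begin{align}
-2G(\theta)&=\log\det(I+K_\theta)+\langle y,B_\theta y\rangle-|\Noise|^2\nonumber\\
&=\log\det(I+K_\theta)+\langle g,B_\theta g\rangle+2\langle\Noise,B_\theta g\rangle-\langle\Noise,V_\theta\Noise\rangle,\label{G}\\
F(\theta)&=\log\E_\zeta\,e^{r(\mu_\theta+M_\theta\zeta)}.\nonumber
\end{align}
Here $\zeta$ is standard Gaussian on $L^2(\R^d)\oplus\R^m$,
\[
\mu_\theta=\Noise-B_\theta y=V_\theta\Noise-B_\theta g,\qquad M_\theta=(B_\theta T_\theta,\ V_\theta),
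\]
and $M_\theta M_\theta^*=B_\theta V_\theta+V_\theta^2=V_\theta$.

\subsection{The resolvent and its symbol}
The first lemma says that in traces $B_\theta$ behaves like its symbol $(1+np(x)f_\theta(\omega))^{-1}$. It is deterministic. It holds for every function $U$ with $\|U\|_{C^\alpha}\le H_n$ and for any fixed bounded range of $a$.

\begin{lemma}\label{lem:szego}
Uniformly in $\theta,\theta'\in\Theta_n$,
\begin{align}
\log\det(I+K_\theta)&=\iint\log(1+npf_\theta)+O(Nn^{-c}),\label{det}\\
\Tr(B_\theta K_{\theta'})&=\iint\frac{npf_{\theta'}}{1+npf_\theta}+O(Nn^{-c}).\label{trace}
\end{align}
Both integrals are $\la N$, and $\|B_\theta^{1/2}K_{\theta'}B_\theta^{1/2}\|\la1$.
\end{lemma}

\begin{proof}
Write $K[f]$ for the matrix obtained from $K_\theta$ when $f_\theta$ is replaced by an even function $f\ge0$. It is linear and increasing in $f$, and $\Tr K[f]\la n\int f$. We have $f_{\theta'}\la f_\theta$ for $|\omega|\le n^C$. For large $C$ the remaining frequencies contribute a matrix of trace at most one. Hence
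\begin{equation}\label{compare}
K_{\theta'}\la I+K_\theta,\qquad npf_{\theta'}\la1+npf_\theta.
\end{equation}
Moreover $nf_\theta\la(h|\omega|)^{-2s}$, since $nh^{2s}=n^{o(1)}$. Splitting the integrals at $h|\omega|=1$ proves the last sentence of the lemma.

We prove \eqref{det} more generally for $f=f_\theta+\tau f_{\theta'}$ with $0\le\tau\le1$. Let $R$ be a small positive power of $n$. Let $f^\flat$ be $f$ times a piecewise linear function of $h|\omega|$ that is one on $[1/R,R]$ and zero outside $[1/(2R),2R]$. Its support has measure $O(R^dN)$, and
\begin{equation}\label{flat}
nf^\flat\la R^C,\qquad n|\nabla f^\flat|\la R^Ch.
\end{equation}

\emph{Extreme frequencies.} The function $\log\det(I+\cdot)$ is increasing and subadditive on non-negative matrices. So the part of $f-f^\flat$ in $h|\omega|\ge R$ changes both sides of \eqref{det} by $\la NR^{d-2s_-}$. The part $f^{\rm low}$ in $h|\omega|\le1/R$ changes the integral by $\la NR^{-d}$.

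For these low frequencies, $e^{i\omega\cdot x}$ is within $2^{-k}$ on $D$ of its Taylor polynomial of degree less than $k=\lceil2e\sqrt d/(Rh)\rceil$. Let $P$ project onto the image of such polynomials under $A$. Its rank is at most $k^d$, and $\Tr((I-P)K[f^{\rm low}])\le n^24^{-k}\le1$. Fischer's determinant inequality gives
\[
\log\det(I+K[f^{\rm low}])\le Ck^d\log n+1\la NR^{-d}.
\]

\emph{Freezing the coefficient.} Let $\phi_x(\omega)=(2\pi)^{-d/2}f^\flat(\omega)^{1/2}e^{i\omega\cdot x}$. For a measure $\lambda$ on $D$ let $\mathcal T(\lambda)=\int\phi_x\otimes\phi_x\,d\lambda(x)$. Then $K[f^\flat]$ and $\mathcal T(b''(U)\Lambda)$ have the same non-zero eigenvalues. Also
\[
n\|\phi_x\|_{L^2}^2\la R^CN,\qquad\|\phi_x-\phi_{x'}\|_{L^2}\le2Rh^{-1}|x-x'|\,\|\phi_x\|_{L^2}.
\]
Move the mass of each design cube to its centre and use Assumption \ref{A2}. This shows that $\mathcal T(b''(U)\Lambda)-\mathcal T(np\,dx)$ has trace norm
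\[
\la R^CN(n^{-\beta}/h+n^{-c}+n^{-\alpha\beta}).
\]
Next divide $D$ into cubes $Q$ with side $l$ of order $h^{1/2}$, and replace $p$ by its average $\bar p_Q$ on each. This costs $\la R^CNl^\alpha$, both in trace norm and in the integral. On non-negative operators, $\log\det(I+\cdot)$ is $1$-Lipschitz for the trace norm.

\emph{Comparison with multipliers.} We use the argument of Laptev and Safarov \cite{LS}. Extend $\bar p$ by zero. The operator $\mathcal T(n\bar p\,dx)$ has the non-zero eigenvalues of $\mathcal S=n\bar p^{1/2}f^\flat(-i\nabla)\bar p^{1/2}$. The operators $\mathcal S$ and $\mathcal S_Q=n\bar p_Qf^\flat(-i\nabla)$ have the same compression to $L^2(Q)$. Let $\psi_i$ be an orthonormal eigenbasis of this compression, with eigenvalues $\sigma_i$. For $\mathcal X\in\{\mathcal S,\mathcal S_Q\}$, Taylor's formula and the spectral theorem give
\[
|\langle\psi_i,\log(I+\mathcal X)\psi_i\rangle-\log(1+\sigma_i)|\le\tfrac12\|(\mathcal X-\sigma_i)\psi_i\|_{L^2}^2=\tfrac12\|1_{Q^c}\mathcal X\psi_i\|_{L^2}^2.
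\]
Sum over $i$ and $Q$. The terms with $\mathcal S$ add up to $\log\det(I+\mathcal S)$, and those with $\mathcal S_Q$ to $\iint\log(1+n\bar pf^\flat)$. Let $k^\flat$ be the inverse Fourier transform of $f^\flat$. By \eqref{flat}, the difference of the two sums is
\[
\la\frac{n^2}l\int|x|\,|k^\flat(x)|^2dx\le\frac{Cn^2}l\|f^\flat\|_{L^2}\|\nabla f^\flat\|_{L^2}\la R^CNh/l.
\]
Since $\beta>1/(2s_0)$, all the errors are $O(Nn^{-c})$ when $R$ is a sufficiently small power of $n$.

Finally subtract the case $\tau=0$ from the case $\tau=n^{-c/2}$. By \eqref{compare}, the increment of the log-determinant is $\tau(1+O(\tau n^{o(1)}))\Tr(B_\theta K_{\theta'})$. The corresponding statement holds for the integral. Dividing by $\tau$ gives \eqref{trace}.
\end{proof}

Derivatives in $\theta$ will be bounded by
\[
\mathcal R_\theta=1+\Tr V_\theta+\langle\Noise,V_\theta\Noise\rangle+\langle g,B_\theta g\rangle.
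\]

\begin{lemma}\label{lem:der}
Let $\theta\in\Theta_n$, and let $\partial$ be a partial derivative in $\theta$ of order at most three. Then
\[
\|\partial M_\theta\|\la1,\qquad|\partial\mu_\theta|^2+\|\partial M_\theta\|_{HS}^2\la\mathcal R_\theta.
\]
If the order is at least one, then also $|\partial G(\theta)|\la\mathcal R_\theta$.
\end{lemma}

\begin{proof}
Order zero follows from $0\le B,V\le I$. Define $\bar T$ like $T$, but with $f_\theta$ multiplied by $\log^6|\omega|$ on $|\omega|>n^C$. For large $C$, the matrix $\bar T\bar T^*-K$ is non-negative with trace at most $(1+|y|^2)^{-1}$. Since $BKB=BV$ is dominated by both $B$ and $V$,
\begin{equation}\label{three}
\|B^{1/2}\bar T\|\le1,\qquad\|B^{1/2}\bar T\|_{HS}^2\le\mathcal R_\theta,\qquad|\bar T^*By|^2\le2\mathcal R_\theta.
\end{equation}
Let $O$ stand for any operator of norm $\la1$. Differentiation multiplies $f_\theta$ and $f_\theta^{1/2}$ by functions bounded by $C\log^3(2+|\omega|)$. Hence $T$ and $\partial T$ have the form $\bar TO$, and $\partial K=\bar TO\bar T^*$. The resolvent identity and $\|\bar T^*B\bar T\|\le1$ now give, for orders one to three,
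\[
\partial B=B\bar TO\bar T^*B,\qquad\partial(BT)=B\bar TO,\qquad\partial\log\det(I+K)=\Tr(O\bar T^*B\bar T).
\]
All claims follow from \eqref{three}, because $\partial\mu=-(\partial B)y$ and $\partial V=-\partial B$.
\end{proof}

Replacing operators by symbols in \eqref{G} leads to
\[
\Psi(\theta)=\iint\Big[\log(1+npf_\theta)+\frac{np(f_{\theta^*}-f_\theta)}{1+npf_\theta}\Big].
\]

\begin{lemma}\label{lem:lln}
With probability tending to one, for all $\theta\in\Theta_n$,
\[
\mathcal R_\theta\la N,\qquad|2G+\Psi|+\|\nabla_{a,s}^2(2G+\Psi)\|\le Nn^{-c}.
\]
\end{lemma}

\begin{proof}
First fix $\theta$. The term $\langle g,B_\theta g\rangle$ needs care, since $B_\theta$ depends on $U$. The ball $\{\|u\|_{C^\alpha}\le H_n\}$ has a $t$-net for $\|\cdot\|_\infty$ with at most $\exp(C(H_n/t)^{d/\alpha})$ elements. Take $t=n^{-c}$ with $c$ so small that this is at most $\exp(N^{1/4})$.

For $u$ in the net define $A^u,K^u,B^u$ with $b''(u)$ in place of $b''(U)$. Then $A^uU$ is centred normal with covariance $K^u_{\theta^*}$. By Lemma \ref{lem:szego}, $\langle A^uU,B_\theta^uA^uU\rangle$ is a weighted sum of independent $\chi_1^2$ variables, with weights $\la1$ whose sum is $\la N$. By Bernstein's inequality it is within $N^{3/4}$ of $\Tr(B_\theta^uK^u_{\theta^*})$ for every $u$ in the net, outside probability $\exp(-N^{1/3})$.

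Now choose $u$ within $t$ of $U$. Then $b''(u)/b''(U)=1+O(tn^{o(1)})$. The formula
\[
\langle g,B_\theta g\rangle=\min_{\phi\in L^2(\R^d)}\Big\{\|\phi\|_{L^2}^2+\int(U-S_\theta\phi)^2\,b''(U)\,d\Lambda\Big\}
\]
shows that changing the weight changes the quadratic form by a factor of the same size. The same is true of the integral in \eqref{trace}. Therefore
\[
\langle g,B_\theta g\rangle=\iint\frac{npf_{\theta^*}}{1+npf_\theta}+O(Nn^{-c})\la N.
\]

Given $U$, the $\Noise_j$ are independent, with mean zero, variance one and fourth cumulant of modulus $\la1/w_j$. Also $V_{jj}\le K_{jj}\le Cw_j$. Hence, conditionally on $U$,
\[
\Var\langle\Noise,Bg\rangle\le\langle g,Bg\rangle,\qquad\Var\langle\Noise,V\Noise\rangle\la\Tr V^2+\sum_jV_{jj}^2/w_j\la\Tr V.
\]
Apply Chebyshev's inequality with deviation $N^{3/4}$, and Lemma \ref{lem:szego} to $\Tr V=\Tr(BK)$. For our fixed $\theta$, outside probability $N^{-1/3}$,
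\begin{equation}\label{point}
\mathcal R_\theta\la N,\qquad|2G(\theta)+\Psi(\theta)|\le Nn^{-c}.
\end{equation}

To make this uniform, let $\theta^\pm=(\pm C,s_0\mp\eta_n,\kappa_0)$. For large $C$ we have $f_{\theta^-}\le f_\theta\le f_{\theta^+}$ on $\Theta_n$. By monotonicity and \eqref{point} at $\theta^\pm$,
\[
\sup_{\Theta_n}\mathcal R_\theta\le\mathcal R_{\theta^+}+\mathcal R_{\theta^-}\la N.
\]
By Lemma \ref{lem:der}, the derivatives of $G$ of orders one to three are $\la N$. So are those of $\Psi$, since the differentiated integrand is bounded by
\[
C\log^3(2+|\omega|)\,\frac{np(f_\theta+f_{\theta^*})}{1+npf_\theta}.
\]
Using \eqref{point} on a grid of mesh $N^{-1/12}$, which has $O(N^{1/4})$ points, we obtain $\sup_{\Theta_n}|2G+\Psi|\le Nn^{-c}$ with a smaller $c$. Second differences with step $t$ then bound the Hessian in $(a,s)$ by $\la Nn^{-c}t^{-2}+Nt$. Take $t=n^{-c/3}$.
\end{proof}

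\subsection{The non-Gaussian remainder}
We use the following consequence of the Brascamp--Lieb inequality \cite{BL}. If a probability measure on a Euclidean space has density $e^{-\Phi}$ with $\nabla^2\Phi\ge I/2$, then every locally Lipschitz square integrable $\varphi$ satisfies
\begin{equation}\label{poincare}
\Var\varphi\le2\,\E|\nabla\varphi|^2.
\end{equation}
Its use for bounding second derivatives of a free energy is familiar from statistical mechanics.

\begin{lemma}\label{lem:F}
With probability tending to one, $|F|+\|\nabla_{a,s}^2F\|\la\varepsilon N$ on $\Theta_n$.
\end{lemma}

\begin{proof}
We may assume that $\delta\le1/4$ in \eqref{small}. Fix $\theta$, and let dots denote derivatives in a unit direction of the $(a,s)$-plane. Put $X=\mu+M\zeta$. Let $\pi$ be the law of $\zeta$ tilted by $e^{r(X)}$. Since $r(X)\le|X|^2/8$ and $\|M\|\le1$, the variable $e^{r(X)}$ and its first two derivatives are bounded in $L^2$, locally uniformly in $\theta$. We may thus differentiate under the expectation:
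\begin{equation}\label{F2}
\ddot F=\E_\pi\big[\langle\nabla^2r(X)\dot X,\dot X\rangle+\langle\nabla r(X),\ddot X\rangle\big]+\Var_\pi\langle\nabla r(X),\dot X\rangle.
\end{equation}
Only a finite-dimensional projection of $\zeta$ appears here. Its potential has Hessian $I-M^*\nabla^2r\,M\ge I/2$, so \eqref{poincare} applies.

Integration by parts gives $\E_\pi\zeta=M^*\E_\pi\nabla r(X)$. Hence $|\E_\pi\zeta|^2\le\delta^2\E_\pi|X|^2$. Apply \eqref{poincare} to each coordinate of the $i$th derivative $X^{(i)}$, $i=0,1,2$:
\[
\E_\pi|X^{(i)}|^2\le2|\mu^{(i)}|^2+2\delta^2\|M^{(i)}\|^2\E_\pi|X|^2+2\|M^{(i)}\|_{HS}^2.
\]
For $i=0$ the middle term is absorbed on the left. Lemmas \ref{lem:der} and \ref{lem:lln} then give $\E_\pi|X^{(i)}|^2\la N$ for $i=0,1,2$. So the expectation in \eqref{F2} has modulus $\la\delta N$.

The gradient of $\langle\nabla r(X),\dot X\rangle$ in $\zeta$ is $M^*\nabla^2r(X)\dot X+\dot M^*\nabla r(X)$. Its norm is $\la\delta(|\dot X|+|X|)$. By \eqref{poincare} the variance in \eqref{F2} is $\la\delta^2N$. Finally, Jensen's inequality gives $\E_\zeta r(X)\le F\le\E_\pi r(X)$, so $|F|\la\delta N$.
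\end{proof}

\begin{lemma}\label{lem:hess}
There are $\eta_n'\to0$, $\eta_n'\ge1/\log n$, such that for $\Theta_n'=\{\theta\in\Theta_n:|z_1|\le\eta_n'\sqrt N\}$,
\[
\sup_{\Theta_n'}\|\nabla_z^2\log\tL+J(U)\|=o_P(1),\qquad\sup_{\Theta_n\setminus\Theta_n'}\tL=o_P(n^{-2}\tL(\theta^*)).
\]
\end{lemma}

\begin{proof}
By \eqref{split} and Lemmas \ref{lem:lln} and \ref{lem:F}, $\log\tL-\ell(U)+\Psi/2$ is $O(Nn^{-c})$. Its Hessian in $z$ is $O(n^{-c}\log^2n)$. It is thus enough to study $\Psi$. Since $\|U\|_\infty$ is tight, we may suppose that $p$ lies between two positive constants.

Put $v=z/\sqrt N$ and rescale $\omega$ by $h$. The symbol $npf_\theta$ becomes
\[
q=p(x)\,e^{a_0+v_1}(h^2\kappa^2+|\omega|^2)^{-s_0-v_2}.
\]
Let $q_*$ be its value at $\theta^*$. The function $\log q$ is affine in $v$, with gradient $\mathbf l=(1,-\log(h^2\kappa^2+|\omega|^2))^T$. Therefore
\[
\nabla_z^2\Psi=\iint\Big[\frac{q^2}{(1+q)^2}+\frac{q(1-q)(q-q_*)}{(1+q)^3}\Big]\mathbf l\,\mathbf l^T.
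\]
For small $v$ and large $n$, the bracket is bounded by $C|\omega|^{-1/2}$ on $|\omega|\le1$ and by $C|\omega|^{-2s_-}$ on $|\omega|\ge1$. Also $|\mathbf l|\le C(1+|\log|\omega||)$. By dominated convergence, $\nabla_z^2\Psi-2J\to0$ as $v\to0$ and $n\to\infty$, uniformly in $\kappa$ and $p$. This proves the first claim for any $\eta_n'\to0$.

For the second claim write
\[
\Psi(\theta)-\Psi(\theta^*)=N\iint\Big[\frac{1+q_*}{1+q}-1-\log\frac{1+q_*}{1+q}\Big].
\]
The integrand is non-negative. On $1\le|\omega|\le2$, the function $q_*$ lies between positive constants, and $\log(q/q_*)=v_1+o(1)$ uniformly on $\Theta_n$. So $|v_1|\ge\eta$ implies $\Psi(\theta)-\Psi(\theta^*)\ge c(\eta)N$. Let $\eta=\eta_n'$ decrease slowly.
\end{proof}

We now return to the exact likelihood. A \emph{slice} is a subset of $\Theta_n'$ obtained by fixing $\kappa$. Slices are convex, and for large $n$ they contain any given bounded set of values of $z$.

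\begin{lemma}\label{lem:back}
There are $\tau_n=o(1/n)$ such that the following hold with probability tending to one.
\begin{itemize}
\item[(i)] If $L>3\tau_nL^*$ at some point of a slice, then $|L-\tL|\le2\tau_nL^*$ on the whole slice.
\item[(ii)] Outside $\Theta_n'$ we have $L\le\tau_nL^*$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\varrho=\max_j|X_j|/\sqrt{w_j}$ and $\chi=\min\{1,(2-\varrho/\varepsilon)_+\}$. For $X=A(u_\theta-U)$ we have $\ell(u_\theta)=\tilde\ell(u_\theta)$ wherever $\chi>0$. Put
\[
L^{\rm in}(\theta)=\E'[\chi e^{\ell(u_\theta)}]=\tL(\theta)\,\E_\pi\chi,
\]
with $\pi$ as in Lemma \ref{lem:F}. This is continuous in $\theta$, and $0\le L-L^{\rm in}\le L^{\rm out}$.

As a function of $\zeta$, the variable $\varrho$ has Lipschitz constant at most $\max_j(V_{jj}/w_j)^{1/2}\le C$. By \eqref{poincare},
\[
\E_\pi\chi\,(1-\E_\pi\chi)=\Var_\pi\chi+\E_\pi[\chi(1-\chi)]\le\frac C{\varepsilon^2}\,\pi(\varepsilon<\varrho<2\varepsilon)\le\frac{CL^{\rm out}}{\varepsilon^2\tL}.
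\]
Since $\varepsilon^{-2}\le n$, Lemma \ref{lem:loc} gives $\tau_n$ with $n^{-2}\le\tau_n=o(1/n)$ such that, with probability tending to one,
\[
\min\{L^{\rm in},\,\tL-L^{\rm in}\}\le\tau_nL^*,\qquad L^{\rm out}\le\tau_nL^*\qquad\text{on }\Theta_n.
\]

By Lemma \ref{lem:hess}, $\log\tL$ is concave on every slice. The part of a slice where $\tL>2\tau_nL^*$ is therefore connected. It is the disjoint union of the relatively closed sets $\{L^{\rm in}\le\tau_nL^*\}$ and $\{\tL-L^{\rm in}\le\tau_nL^*\}$. A point with $L>3\tau_nL^*$ belongs to the second set, so the first is then empty. Thus $0\le\tL-L^{\rm in}\le2\tau_nL^*$ on the entire slice, which proves (i).

In particular $\tL(\theta^*)/L^*\to1$. Since $L\le\tL+L^{\rm out}$ on $\Theta_n$, (ii) follows from Lemmas \ref{lem:loc} and \ref{lem:hess}.
\end{proof}

\subsection{The limit law}
The errors $Nn^{-c}$ above can be much larger than $\sqrt N$, so they do not approximate the score. Its law will instead be forced by the fact that $L$ is a probability density; compare \cite{Sweeting} and \cite[Chapter 6]{LY}.

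\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Step 1: contiguity.} Keep $\kappa=\kappa_0$ and omit it from the notation. Let $\widetilde W_n=\nabla_z\log\tL(\theta^*)$. By Lemma \ref{lem:hess}, for fixed $z$,
\[
\log\frac{\tL(z^*+z)}{\tL(z^*)}=z^T\widetilde W_n-\tfrac12z^TJz+o_P(1).
\]
Lemma \ref{lem:back}(i) applies to this slice, and $\E[L(z^*+z)/L^*]=1$. So the left side is bounded above in probability. Taking $z=\pm\mathbf e_1,\pm\mathbf e_2$ shows that $\widetilde W_n$ is tight. By Lemma \ref{lem:back}(i) again,
\begin{equation}\label{laq}
\log\frac{L(z^*+z)}{L(z^*)}=z^T\widetilde W_n-\tfrac12z^TJz+o_P(1).
\end{equation}
With $z=-z^*$, we see that $L(z^*)/L(0)$ is tight under $\theta^*$. Equivalently, it is uniformly integrable under $\theta_0$. This holds for every fixed $z^*$.

\emph{Step 2: mixed normality.} From now on $\theta^*=\theta_0$. Define
\[
W_{n,i}=\tfrac12\log\big(L(\mathbf e_i)/L(-\mathbf e_i)\big),\qquad i=1,2.
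\]
By \eqref{laq}, $W_n=\widetilde W_n+o_P(1)$. Let $(W,U)$ be a subsequential limit in law of $(W_n,U)$. For a bounded Lipschitz function $\varphi$ on $L^2(D)$, Lemma \ref{lem:pilot} and the weak continuity of $\Pi_\theta$ give
\[
\E_{\theta_0}\Big[\varphi(\hat U)\frac{L(z)}{L(0)}\Big]=\E_{(z,\kappa_0)}\varphi(\hat U)\to\E\varphi(U).
\]
By uniform integrability and \eqref{laq}, the left side tends along the subsequence to $\E[\varphi(U)\exp(z^TW-z^TJ(U)z/2)]$. Hence, almost surely and for all rational $z$,
\[
\E[e^{z^TW}\mid U]=e^{z^TJ(U)z/2}.
\]
Given $U$, the vector $W$ is therefore centred normal with covariance $J(U)$. This identifies every subsequential limit.

\emph{Step 3: uniformity.} If $\kappa_-=\kappa_+$, the conclusion of Lemma \ref{lem:range} is trivial in every dimension. By that lemma and \eqref{laq}, for $z\in\{0,\pm\mathbf e_1,\pm\mathbf e_2\}$ and uniformly in $\kappa$,
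\[
\log\frac{L(z,\kappa)}{L(\theta_0)}=\log Z_\kappa(U)+z^TW_n-\tfrac12z^TJz+o_P(1).
\]
Since $\min_\kappa Z_\kappa(U)>0$, Lemma \ref{lem:back}(i) applies to all slices at once. So the same relation holds for $\tL$. Together with the Hessian in Lemma \ref{lem:hess}, it determines the value and the gradient of $\log\tL$ at $z=0$. Consequently, uniformly on $\Theta_n'$,
\[
\log\frac{\tL(z,\kappa)}{L(\theta_0)}=\log Z_\kappa(U)+z^TW_n-\tfrac12z^TJz+o_P(1)(1+|z|^2).
\]
Exponentiating and using Lemma \ref{lem:back}(i) gives \eqref{expansion} on $\Theta_n'$. Outside this set $|z|\ge\sqrt N/\log n$, and \eqref{expansion} follows from Lemma \ref{lem:back}(ii).

\emph{Step 4: the Cox model.} Subdivide the design cubes into bins with side of order $n^{-k}$, where $k\alpha>5$. Let $x_j$ be the centre of the $j$th bin, $t_j$ its $\Lambda$-measure and $Y_j$ its number of points. Denote by $\ell^\circ$ and $L^\circ$ the functions of the corresponding Poisson site model.

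Given $U$, the means of the $Y_j$ in the two models differ in total by at most $C(U)n^{1-k\alpha}$. So the two laws of $(U,(Y_j))$ are $o(1)$ apart in total variation. The theorem and Lemma \ref{lem:loc} thus hold for $L^\circ$ under the Cox law. If $Y(D)\le n^2$ and $H\le H_n$, then $|\ell(u_\theta)-\ell^\circ(u_\theta)|\le n^{-2}$. Applying Lemma \ref{lem:loc} to both models gives, uniformly in $\theta$,
\[
|L(\theta)-L^\circ(\theta)|\le Cn^{-2}L^\circ(\theta)+o_P(n^{-2})\big(L(\theta_0)+L^\circ(\theta_0)\big).
\]
Since $\sup_\Theta L^\circ/L^\circ(\theta_0)=O_P(1)$, the two likelihood ratios differ uniformly by $O_P(n^{-2})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mle}]
The main term in \eqref{expansion} equals
\[
Z_\kappa(U)\,e^{W_n^TJ^{-1}W_n/2}\exp\big(-\tfrac12|J^{1/2}(z-J^{-1}W_n)|^2\big).
\]
Its maximum is at least one, since $Z_{\kappa_0}=1$. With probability tending to one, $J^{-1}W_n$ lies in $z(\Theta)$. The error in \eqref{expansion} is uniformly $o_P(1)$, so (i) follows.

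For (ii) we use the local asymptotic minimax theorem \cite[Chapter 6]{LY}. It gives the stated lower bound whenever the log-likelihood ratios are $z^TW_n-z^TJ_nz/2+o_P(1)$ for statistics $(W_n,J_n)$ that converge in law to $(J^{1/2}\mathcal N,J)$, with $J$ positive definite and independent of $\mathcal N$. Theorem \ref{thm:main} verifies this with $J_n=J(\hat U)$.

For equality, let $z_n\to z$. The ratios $L(z_n,\kappa_0)/L(\theta_0)$ and their limit in law have mean one, so they are uniformly integrable. Hence the risk of $\hat\theta$ at $z_n$ tends to
\[
\E\big[\varpi(|J^{-1}W-z|)\,e^{z^TW-z^TJz/2}\big]=\E\,\varpi(|J^{-1/2}\mathcal N|).
\]
As the sequence was arbitrary, the convergence is uniform on $|z|\le R$.
\end{proof}

\section{Confidence regions and the posterior of the parameters}\label{sec:conf}

The limiting variance depends on the unobserved field. Nevertheless the usual likelihood ratio regions have the correct level. The assumptions of Theorem \ref{thm:main} are in force throughout this section.

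\begin{theorem}
Under $\theta_0$ we have, in law,
\[
2\log\frac{\max_\Theta L}{\max_\kappa L(a_0,s_0,\kappa)}\to\chi_2^2,\qquad2\log\frac{\max_\Theta L}{\max_{a,\kappa}L(a,s_0,\kappa)}\to\chi_1^2.
\]
\end{theorem}

\begin{proof}
Insert \eqref{expansion}. The factor $\max_\kappa Z_\kappa(U)$ cancels. Up to $o_P(1)$, the two statistics are $W_n^TJ^{-1}W_n$ and $W_n^TJ^{-1}W_n-W_{n,1}^2/J_{11}$. Given $U$, their limits are $|\mathcal N|^2$ and the squared length of a one-dimensional projection of $\mathcal N$.
\end{proof}

In Bayesian practice $\theta$ is given a prior as well.

\begin{theorem}
Let the prior have a positive continuous density $\pi_{pr}$ with respect to the uniform distribution on $\Theta$. Let $\pi_\infty$ be the distribution of $\kappa$ with density proportional to $\pi_{pr}(a_0,s_0,\kappa)Z_\kappa(U)$. Under $\theta_0$, the total variation distance between the posterior law of $(z,\kappa)$ and
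\[
\operatorname{Normal}(\hat z,J^{-1})\otimes\pi_\infty
\]
tends to zero in probability. The coverage of an equal-tailed credible interval for $\nu$ tends to its credible level.
\end{theorem}

\begin{proof}
The set $z(\Theta)$ has area $O(N)=o(n)$, so the right side of \eqref{expansion} has integral $o_P(1)$ in $(z,\kappa)$. On bounded sets of $z$, the prior density converges uniformly to $\pi_{pr}(a_0,s_0,\kappa)$. Multiply \eqref{expansion} by $\pi_{pr}$, normalise, and use Theorem \ref{thm:mle}(i). This gives the first claim.

The endpoints of the interval are then $\hat\nu\pm t\,((J^{-1})_{22}/N)^{1/2}+o_P(N^{-1/2})$, where $t$ is the appropriate normal quantile. By Theorem \ref{thm:mle}(i), $(N/(J^{-1})_{22})^{1/2}(\hat\nu-\nu_0)$ is asymptotically standard normal.
\end{proof}

\subsection{Discussion}
Counts and point patterns give the same rates for the covariance as data with Gaussian noise. The response distribution enters the limit only through the local information $\rho\,b''(U)$.

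Our results concern the exact likelihood, a canonical link and a compact parameter set. They do not cover an independent nugget inside the link, or joint maximisation over regression coefficients. They also make no claim about maximisers of Laplace or variational approximations. Step 2 above uses that $L$ integrates to one over the data, and these approximations need not have that property.

\appendix
\section{Some examples of designs}\label{ap:design}

Fix any $\beta\in(1/(2s_-),1/d)$.

\emph{Lattices and stratified samples.} Divide $D$ into $n=k^d$ congruent cells and place one site, with $t_j=1$, anywhere in each. Only cells that meet the boundary of a design cube cause an error. Assumption \ref{A2} holds with $\rho=1$ and relative error $O(n^{\beta-1/d})$.

\emph{Random sites.} Let $x_1,\dots,x_n$ be i.i.d.\ with a positive H\"older density $\rho$, independent of $U$, and let $t_j=1$. Each $\Lambda(Q)$ is binomial with mean of order $n^{1-\beta d}$. By Bernstein's inequality and the Borel--Cantelli lemma, Assumption \ref{A2} holds almost surely with relative error $O(n^{-(1-\beta d)/3})$.

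\emph{Clustered surveys.} One may also use a single site in each design cube, with $\lceil n\int_Q\rho\rceil$ trials there.

\section{Computation of the information matrix}\label{ap:J}

Put $\gamma=d/(2s_0)\in(0,1)$ and $\lambda(x)=e^{a_0}\rho(x)b''(U(x))$. Let $\mathsf v_d$ be the volume of the unit ball. Substitute $t=|\omega|^{2s_0}/\lambda(x)$ in \eqref{J}. The inner integral is then taken against $\mathsf v_d\gamma\lambda^\gamma t^{\gamma-1}(1+t)^{-2}dt$. Differentiating
\[
\int_0^\infty\frac{t^{\gamma-1}}{(1+t)^2}\,dt=\Gamma(\gamma)\Gamma(2-\gamma)
\]
twice in $\gamma$ gives the logarithmic moments. With $\psi=\Gamma'/\Gamma$ we obtain
\[
J=\frac{\mathsf v_d\,\Gamma(1+\gamma)\Gamma(2-\gamma)}{2(2\pi)^d}\int_D\lambda^\gamma\begin{pmatrix}1&-m_1\\-m_1&m_1^2+m_2\end{pmatrix}dx,
\]
where
\[
m_1(x)=\frac{\log\lambda(x)+\psi(\gamma)-\psi(2-\gamma)}{s_0},\qquad m_2=\frac{\psi'(\gamma)+\psi'(2-\gamma)}{s_0^2}.
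\]

\end{document}
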